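\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=1in]{geometry}
\usepackage{enumitem}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{problem}[theorem]{Problem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}[theorem]{Question}

\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Sph}{\mathbb{S}}
\newcommand{\qj}{\mathbf{j}}
\newcommand{\qk}{\mathbf{k}}
\newcommand{\En}{\mathcal{E}}
\newcommand{\Ncyl}{\mathcal{N}}

\begin{document}

\title[Superlinearly many cylinders]{Superlinearly many cylinders around the unit ball}
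\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A ring of $n$ equal parallel cylinders fits tightly around a unit ball. How many cylinders of the same
radius can touch the ball if they may be tilted? Mati\'c, Radoi\v ci\'c, and Spomer showed that $n+1$ can,
for every $n\ge9$. We prove that at least $cn^{4/3}(\log n)^{-1/3}$ can, where $c>0$ is an absolute
constant. We also prove that the largest radius $R_n$ at which $n$ non-overlapping infinite cylinders
can touch the ball is at least $cn^{-3/4}(\log n)^{-1/4}$. Hence $nR_n\to\infty$, which answers a question
of the same authors. The known upper bound is $R_n=O(n^{-2/3})$, and the exact exponent remains open.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{Formulation}

All cylinders in this paper are solid, circular, and infinite in both directions. A family of cylinders
is \emph{non-overlapping} if no two of them share an interior point. A cylinder \emph{touches} the unit
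ball $B$ if it is tangent to $B$ from the outside. Logarithms are natural.

For $\omega>0$ we write $\Ncyl(\omega)$ for the maximum size of a non-overlapping family of cylinders
of radius $\omega$ that touch $B$. This function is non-increasing. For $n\ge3$ we write $R_n$ for the
largest $\omega$ with $\Ncyl(\omega)\ge n$. The simplest family is the \emph{ring}. It consists of $n$
parallel cylinders of radius
\[
\omega_n=\frac{\sin\frac\pi n}{1-\sin\frac\pi n}\sim\frac\pi n,
\]
spaced evenly along a great circle. It gives $\Ncyl(\omega_n)\ge n$ and $R_n\ge\omega_n$. We study how
far these two inequalities are from the truth.

\begin{question}[Insertion]\label{Q:insertion}
How many cylinders of radius $\omega_n$ can be added to the ring after a rearrangement? Is
$\Ncyl(\omega_n)=O(n)$?
\end{question}

\begin{question}[Expansion]\label{Q:expansion}
By what factor can the $n$ cylinders of the ring be thickened after a rearrangement? Does $nR_n$ have a
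finite limit?
\end{question}

\subsection{Results}

In both questions the ring is off by a power of $n$.

\begin{theorem}[Insertion of many cylinders]\label{thm:A}
For every $n\ge3$,
\[
\Ncyl(\omega_n)\ \ge\ 10^{-8}\,\frac{n^{4/3}}{(\log n)^{1/3}}.
\]
\end{theorem}

\begin{theorem}[Expansion by an unbounded factor]\label{thm:B}
For every $n\ge3$,
\[
R_n\ \ge\ \frac{1}{64000\;n^{3/4}(\log n)^{1/4}}.
\]
In particular $\lim_{n\to\infty}nR_n=+\infty$.
\end{theorem}

Both theorems are consequences of one sequence of configurations.

\begin{theorem}\label{thm:C}
For every integer $k\ge1$ there are $2k\cdot16^k$ non-overlapping cylinders of radius
$(8000\,k\cdot8^k)^{-1}$ that touch the unit ball.
\end{theorem}

The proofs use no computer, and the constants are not optimized. The bound of Theorem~\ref{thm:A} overtakes
$n+1$ only when $n$ is close to $10^{26}$, so it says nothing new about small $n$. We do not determine
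the order of growth of $\Ncyl$. Section~\ref{sec:open} describes the gap that remains.

\subsection{Background}

The subject began with Kuperberg's question \cite{K} whether seven unit cylinders can touch $B$.
Mati\'c and Radoi\v ci\'c \cite{MR} proved that they cannot, and Glazyrin \cite{G} then found a short
geometric proof. The problem of finding $R_n$ appears in \cite[Section~2.4]{BMP}.

Firsching \cite{F} found the first configurations that beat the ring. Ogievetsky and Shlosman \cite{OS}
showed that $R_n>\omega_n$ for all even $n\ge6$. The closest earlier work is the paper \cite{MRS} of
Mati\'c, Radoi\v ci\'c, and Spomer. They proved that $\Ncyl(\omega_n)=n$ for $3\le n\le7$ and that
$\Ncyl(\omega_n)\ge n+1$ for $n\ge9$. For large $n$ the constructions in \cite{OS,MRS} place the
points of tangency on two circles of latitude. So they can improve on the ring by a bounded factor
at most. The last problem of \cite{MRS} asks for $\lim nR_n$. Glazyrin \cite{G} notes that it was not
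known whether $nR_n$ is bounded. Theorem~\ref{thm:B} settles this.

Upper bounds come from the method of Bra\ss{} and Wenk \cite{BW}, who compare the areas that the
cylinders cut out of a sphere concentric with $B$. It gives $R_n=O(n^{-2/3})$, see \cite[Section~1]{G}.
Equivalently, $\Ncyl(\omega)=O(\omega^{-3/2})$ as $\omega\to0$.

\subsection{Methods}

We describe a tangent line of the unit sphere by a vector in $\C^2$. The distance between two lines
is then a product of two factors. This is the quaternion formula of \cite[Section~8]{MRS} in complex
notation. The first factor is governed by the symplectic form of $\C^2$, and the second by the
determinant. We control the first by arithmetic and the second by a random rotation.

The arithmetic step gives about $\delta^{-3/2}$ unit vectors whose pairwise symplectic products have
absolute value at least $\delta$. Their coordinates are built digit by digit, and constrained digits
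alternate with free ones. This idea is due to Ruzsa \cite{Ruzsa}, who used it for sets without square
differences. Hunter, Pohoata, Verstra\"ete, and Zhang \cite{HPVZ} turned Ruzsa's sets into well separated
point--line configurations in the plane, and Pohoata \cite{P} reached the sharp exponent in that problem
with number fields. These two papers are the model for converting the non-vanishing of an integer into
Euclidean separation. Our constraint on a single digit comes from a classical object, the ovoid of the
symplectic quadrangle over $\mathbb F_2$ \cite{PT}.

The geometric step flattens such a set of vectors into a \emph{band} of nearly horizontal tangent lines.
To reach the separation $\tau$ we give the band the width $\tau/\delta$, and we stack about $\delta/\tau$
bands at different latitudes. The second factor is then rarely small, and the deletion method
\cite[Chapter~3]{AS} removes the exceptions. Up to logarithms, a band can keep $1/\tau$ lines. So we take
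$\delta^{-3/2}\approx1/\tau$ and obtain about $\delta/\tau^2\approx\tau^{-4/3}$ lines.

\subsection{Organization}
Section~\ref{sec:lines} passes from cylinders to vectors in $\C^2$. Section~\ref{sec:digits} contains
the digit construction. Section~\ref{sec:bands} defines the bands and estimates the distances between
their lines. Section~\ref{sec:transfer} proves the transfer theorem, which turns any symplectically
separated set into tangent lines. Section~\ref{sec:proofs} deduces Theorems~\ref{thm:A}--\ref{thm:C}.
Section~\ref{sec:open} discusses open problems.

\section{Tangent lines and their distance formula}\label{sec:lines}

We work with the axes of the cylinders, as in \cite[Section~2]{MRS}. By a \emph{tangent line} we always
mean a line tangent to the unit sphere $\Sph^2$.

\begin{lemma}\label{lem:axes}
If there are $N$ tangent lines with pairwise distances at least $\tau$, then $\Ncyl(\omega)\ge N$ for
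every $0<\omega\le\tau/2$.
\end{lemma}

\begin{proof}
Dilate the lines from the origin by the factor $1+\omega$. The cylinders of radius $\omega$ around the new
lines touch $B$. Their axes are at distance at least $(1+\omega)\tau\ge2\omega$ from each other.
\end{proof}

Let $1,i,\qj,\qk$ be the usual basis of the quaternions. We identify $\R^3$ with the span of
$i,\qj,\qk$. We identify $\zeta=(\zeta_1,\zeta_2)\in\C^2$ with the quaternion $\zeta_1+\qj\zeta_2$. Complex
scalars then act by multiplication from the right. For $\zeta,\zeta'\in\C^2$ define
\[
H(\zeta,\zeta')=\overline{\zeta_1}\,\zeta_1'+\overline{\zeta_2}\,\zeta_2',\qquad
D(\zeta,\zeta')=\zeta_1\zeta_2'-\zeta_2\zeta_1',\qquad
\Omega(\zeta,\zeta')=\im H(\zeta,\zeta').
\]
The form $\Omega$ is the standard \emph{symplectic form} on $\C^2$. The rule $z\qj=\qj\bar z$ for $z\in\C$ gives
\begin{align}\label{eq:HD}
\bar\zeta\,\zeta'=H(\zeta,\zeta')+\qj\,D(\zeta,\zeta').
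\end{align}
Hence $|H|^2+|D|^2=|\zeta|^2|\zeta'|^2$. Also $H$ and $D$ do not change when $\zeta$ and $\zeta'$ are
multiplied from the left by the same unit quaternion.

For $\zeta\ne0$ the map $x\mapsto\zeta x\zeta^{-1}$ is a rotation of $\R^3$. Therefore
\[
\ell(\zeta)=\{\zeta(\qk+\lambda i)\zeta^{-1}:\lambda\in\R\}
\]
is a tangent line. Part (a) of the next lemma restates a formula from \cite[Section~8]{MRS}. We include
the computation.

\begin{lemma}\label{lem:dist}
Let $\zeta,\zeta'\in\C^2\setminus\{0\}$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $H=H(\zeta,\zeta')$ and $D=D(\zeta,\zeta')$ are both non-zero, then
\[
\dist\bigl(\ell(\zeta),\ell(\zeta')\bigr)=2\,|\sin\arg H|\cdot|\cos\arg D|.
\]
\item For every real $\varphi$ we have $\dist\bigl(\ell(\zeta),\ell(\zeta e^{i\varphi})\bigr)=2|\sin\varphi|$.
\end{enumerate}
\end{lemma}

\begin{proof}
Positive real factors change neither the lines nor the arguments, so let $|\zeta|=|\zeta'|=1$. A rotation
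carries the two lines to $\ell(1)$ and $\ell(q)$, where $q=\bar\zeta\zeta'=q_0+q_1i+q_2\qj+q_3\qk$. By
\eqref{eq:HD}, $H=q_0+q_1i$ and $D=q_2-q_3i$.

(a) Project along $i$ onto the plane spanned by $\qj$ and $\qk$. The line $\ell(1)$ becomes the point $(0,1)$.
The point $q\qk\bar q$ and the direction $qi\bar q$ of $\ell(q)$ become
\[
p=\bigl(2(q_2q_3-q_0q_1),\ 1-2(q_1^2+q_2^2)\bigr)\quad\text{and}\quad
v=\bigl(2(q_1q_2+q_0q_3),\ 2(q_1q_3-q_0q_2)\bigr).
\]
We have $|v|^2=4(q_0^2+q_1^2)(q_2^2+q_3^2)=4|H|^2|D|^2\neq0$. So the required distance is
$|\det(p-(0,1),v)|/|v|$. The determinant equals
\[
4(q_2q_3-q_0q_1)(q_1q_3-q_0q_2)+4(q_1^2+q_2^2)(q_1q_2+q_0q_3)=4q_1q_2\,(q_0^2+q_1^2+q_2^2+q_3^2)=4q_1q_2.
\]
Hence the distance is $2|q_1q_2|/(|H||D|)$, as claimed.

(b) Here $q=e^{i\varphi}$ acts as the rotation by $2\varphi$ about the $i$-axis. The line $\ell(1)$ is
parallel to this axis and at distance $1$ from it.
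\end{proof}

\section{Separated sets and the digit construction}\label{sec:digits}

\begin{definition}\label{def:separated}
Let $0<\delta\le1$. A non-empty finite set $A$ of unit vectors in $\C^2$ is \emph{symplectically
$\delta$-separated} if $|\Omega(a,a')|\ge\delta$ for all distinct $a,a'\in A$. Its \emph{energy} is
\[
\En(A)=\sum_{a\ne a'}\frac1{|\Omega(a,a')|},
\]
where the sum runs over ordered pairs.
\end{definition}

We first solve a discrete version of the separation problem. For $k\ge0$ let
\[
G_k=\{0,1,\dots,2^k-1\}^2\times\Z/4^k\Z.
\]
For $P=(v,y)$ and $P'=(v',y')$ in $G_k$ put
\[
[P,P']=y'-y+\det(v,v')\ \in\ \Z/4^k\Z.
\]
For $z\in\Z/4^k\Z$ let $\|z\|$ be the smallest absolute value of an integer in the class $z$.

\begin{proposition}\label{prop:digits}
For every $k\ge0$ there is a set $X_k\subseteq G_k$ with $8^k$ elements such that $[P,P']\ne0$ for all
distinct $P,P'\in X_k$, and
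\[
S_k:=\sum_{\substack{P,P'\in X_k\\ P\ne P'}}\frac1{\|[P,P']\|}\ \le\ 6k\cdot16^k.
\]
\end{proposition}

\begin{proof}
We use induction on $k$. The set $X_0=G_0$ has one element. Suppose that $X_k$ is given.

A \emph{digit} is one of the eight pairs $d=(e,b)$ with $e\in\{0,1\}^2$ and $b\in\{0,1\}$. Let $Q(e)=0$ for
$e=(0,0)$ and $Q(e)=1$ otherwise. For each digit choose a shift $\xi_d\in\Z/4^k\Z$, uniformly and independently.
Define $\Phi_d:G_k\to G_{k+1}$ by
\[
\Phi_d(v,y)=\bigl(e+2v,\ \ Q(e)+2b-2\det(e,v)+4(y+\xi_d)\bigr).
\]
Let $X_{k+1}$ be the union of the eight sets $\Phi_d(X_k)$. Take $P=(v,y)$ and $P'=(v',y')$ in $X_k$.

\emph{Equal digits.} Since $\det(e+2v,e+2v')=2\det(e,v'-v)+4\det(v,v')$, we have
\begin{align}\label{eq:sameDigit}
[\Phi_dP,\Phi_dP']=4\,[P,P'].
\end{align}
For $P\ne P'$ this is non-zero modulo $4^{k+1}$, and its norm is $4\|[P,P']\|$. So these pairs contribute
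$8\cdot\frac14S_k=2S_k$ to $S_{k+1}$.

\emph{Different digits.} Let $d=(e,b)$ and $d'=(e',b')$ be distinct. Now $P=P'$ is allowed. We have
\[
[\Phi_dP,\Phi_{d'}P']=c+4(\xi_{d'}-\xi_d),
\]
where $c$ does not depend on the shifts. We claim that $c\not\equiv0\pmod4$. If $e=e'$, then the computation
behind \eqref{eq:sameDigit} gives $c=2(b'-b)+4[P,P']\equiv2\pmod4$. If $e\ne e'$, then
\[
c\equiv Q(e)+Q(e')+\det(e,e')\pmod2.
\]
When one of $e,e'$ is zero, the right-hand side is $1$. Otherwise $Q(e)+Q(e')=2$ and $\det(e,e')=\pm1$. In both
cases $c$ is odd, and the claim follows.

Since $[P,P]=0$, the two cases show that $X_{k+1}$ has $8^{k+1}$ elements, and that all brackets of distinct
elements are non-zero. This holds for every choice of the shifts.

For different digits the bracket is uniformly distributed on the $4^k$ residues that are congruent to $c$ modulo $4$.
List the integers congruent to $c$ modulo $4$ by increasing absolute value. The absolute values are
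$1,3,5,7,\dots$ or $2,2,6,6,\dots$, so the $j$-th one is at least $j$. Hence
\[
\mathbb E\,\frac1{\|[\Phi_dP,\Phi_{d'}P']\|}\le\frac1{4^k}\sum_{j=1}^{4^k}\frac1j\le\frac{1+k\log4}{4^k}.
\]
There are $56\cdot64^k$ ordered pairs with different digits, and $56\log4<78$. Therefore
\[
\mathbb E\,S_{k+1}\le2S_k+56\cdot16^k(1+k\log4)\le(90k+56)\,16^k\le6(k+1)\,16^{k+1}.
\]
We fix shifts for which $S_{k+1}$ does not exceed its expectation.
\end{proof}

\begin{corollary}\label{cor:Ak}
For every $k\ge1$ there is a symplectically $4^{-k-1}$-separated set $A_k$ with $|A_k|=8^k$ and
$\En(A_k)\le24k\cdot64^k$.
\end{corollary}

\begin{proof}
Let $M=2^k$. For $P=((v_1,v_2),y)\in X_k$ represent $y$ by an integer in $[0,M^2)$ and put
\[
\zeta_P=\Bigl(1+\frac{y}{M^2}\,i,\ \ \frac{v_1+v_2i}{M}\Bigr),\qquad a_P=\frac{\zeta_P}{|\zeta_P|}.
\]
Then $1\le|\zeta_P|\le2$. The number $M^2\,\Omega(\zeta_P,\zeta_{P'})=y'-y+\det(v,v')$ is an integer in the
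class $[P,P']$. Hence
\[
|\Omega(a_P,a_{P'})|\ge\frac{\|[P,P']\|}{4M^2}.
\]
So the set $A_k=\{a_P:P\in X_k\}$ has $8^k$ elements and the stated separation. Its energy is at most
$4M^2S_k\le24k\cdot64^k$.
\end{proof}

\section{The bands and their distance estimates}\label{sec:bands}

In this section $A$ is a symplectically $\delta$-separated set and $0<\tau\le\delta/4$. We put
\[
t=\frac\tau\delta\le\frac14,\qquad J=\Bigl\lfloor\frac1{8t}\Bigr\rfloor+1,\qquad
s_m=4tm-\frac14\quad(m=0,1,\dots,J-1).
\]
All $s_m$ lie in $[-\frac14,\frac14]$. Every vector of $\C^2$ has the form $u+wi$ with $u,w\in\R^2$. Let $T$ be the
real linear map $T(u+wi)=u+twi$.

\begin{definition}[Bands]\label{def:bands}
Let $h$ be a unit quaternion. A \emph{label} is a pair $(a,m)$ with $a\in A$ and $0\le m<J$. Its vector and its
tangent line are
\[
\zeta_{a,m}=T(ha)\,e^{is_m},\qquad \ell_{a,m}=\ell(\zeta_{a,m}).
\]
The lines with the same $m$ form a \emph{band}. A label is \emph{active} if the first complex coordinate of $ha$ has
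real part at least $\frac{\sqrt3}2$.
\end{definition}

If we regard the $\qj$-axis as vertical, then the active lines of the $m$-th band are nearly horizontal. They touch
$\Sph^2$ within $O(t)$ of one circle of latitude. Lines with the same $a$ are parallel, like the axes in the ring.

\begin{lemma}\label{lem:parallel}
If $m\ne m'$, then $\dist(\ell_{a,m},\ell_{a,m'})\ge\tau$.
\end{lemma}

\begin{proof}
We have $4t\le|s_m-s_{m'}|\le\frac12$. By Lemma~\ref{lem:dist}(b) the distance is
$2|\sin(s_m-s_{m'})|\ge4t\ge\tau$.
\end{proof}

\subsection{The two forms on a pair of labels}

For the rest of the section we fix labels $(a,m)$ and $(a',m')$ with $a\ne a'$. Let $H_0=H(a,a')$ and
$D_0=D(a,a')$. Define
\[
r=\sqrt{1-(\re H_0)^2}=\sqrt{\Omega(a,a')^2+|D_0|^2},\qquad
\kappa=\begin{cases}|\Omega(a,a')|,&\text{if }m=m',\\ |m-m'|,&\text{if }m\ne m'.\end{cases}
\]
These numbers do not depend on $h$. They satisfy $r>0$, $|D_0|\le r$, and $\kappa\ge\delta$.

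Write $ha=u+wi$ and $ha'=u'+w'i$. Since $H(ha,ha')=H_0$ and $D(ha,ha')=D_0$,
\[
u\cdot w'-w\cdot u'=\Omega(a,a'),\qquad
\det(u,u')-\det(w,w')=\re D_0,\qquad
\det(u,w')+\det(w,u')=\im D_0.
\]
Let $E=\det(u,u')+\det(w,w')$ and $\sigma=s_m+s_{m'}\in[-\frac12,\frac12]$. The values $H$ and $D$ of the two forms
at $(\zeta_{a,m},\zeta_{a',m'})$ are
\begin{align}
H&=e^{i(s_{m'}-s_m)}H_t,& H_t&=u\cdot u'+t^2\,w\cdot w'+it\,\Omega(a,a'),\label{eq:Ht}\\
D&=e^{i\sigma}D_t,& D_t&=\frac{1-t^2}2\,E+\frac{1+t^2}2\,\re D_0+it\,\im D_0.\label{eq:Dt}
\end{align}
In \eqref{eq:Dt} the real part of $D_t$ is $\det(u,u')-t^2\det(w,w')$, expressed through $E$ and $\re D_0$.

\begin{lemma}\label{lem:first}
If both labels are active, then $H\ne0$ and $|\sin\arg H|\ge t\kappa$.
\end{lemma}

\begin{proof}
View $T(ha)$ and $T(ha')$ as vectors in $\R^4$. Each has length at most $1$ and first coordinate at least
$\frac{\sqrt3}2$. Its other three coordinates form a vector of length at most $\frac12$. The scalar product of the two
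vectors is $\re H_t$. Hence $\re H_t\ge\frac34-\frac14=\frac12$ and $|H_t|\le1$. Let
$\alpha=\arg H_t\in(-\frac\pi2,\frac\pi2)$. By \eqref{eq:Ht} and $|\Omega(a,a')|\le1$,
\[
|\sin\alpha|\ge t\,|\Omega(a,a')|\quad\text{and}\quad|\alpha|\le|\tan\alpha|\le2t.
\]
The first inequality is the case $m=m'$. If $m\ne m'$, then $\arg H=\alpha+s_{m'}-s_m$. Its absolute value is at
least $4t\kappa-2t\ge2t\kappa$ and at most $\frac12+2t\le1$. Finally $\sin x\ge\frac x2$ on $[0,1]$.
\end{proof}

\subsection{Bad pairs}

We call the pair of labels \emph{bad} if
\begin{align}\label{eq:bad}
|\re D|\le\frac{\tau r}\kappa.
\end{align}
Pairs with $a=a'$ are never called bad.

\begin{lemma}\label{lem:good}
If both labels are active and the pair is not bad, then $\dist(\ell_{a,m},\ell_{a',m'})\ge\tau$.
\end{lemma}

\begin{proof}
Since \eqref{eq:bad} fails, $D\ne0$. Suppose that the distance is less than $\tau$. Lemmas~\ref{lem:dist}(a)
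and~\ref{lem:first} give
\[
|\cos\arg D|<\frac\tau{2t\kappa}=\frac\delta{2\kappa}\le\frac12.
\]
So $\arg D$ is within $\frac\pi6$ of an odd multiple of $\frac\pi2$. Since $|\sigma|\le\frac12<\frac\pi6$, the angle
$\arg D_t=\arg D-\sigma$ is within $\frac\pi3$ of that multiple. Hence $|\sin\arg D_t|\ge\frac12$. By \eqref{eq:Dt},
\[
|D|=|D_t|\le2\,|\im D_t|=2t\,|\im D_0|\le2tr.
\]
Therefore $|\re D|=|D|\,|\cos\arg D|\le2tr\cdot\frac{\tau}{2t\kappa}=\frac{\tau r}{\kappa}$. This is \eqref{eq:bad}, a
contradiction.
\end{proof}

\begin{lemma}\label{lem:prob}
Let $h$ be uniformly distributed on the unit sphere of $\R^4$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item Each label is active with probability greater than $\frac1{35}$.
\item The pair $(a,m)$, $(a',m')$ is bad with probability at most $\frac{5\tau}{2\kappa}$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) The vector $ha$ is uniformly distributed on the same sphere. It has to lie in a fixed cap of angular radius
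$\frac\pi6$. This has probability
\[
\frac2\pi\int_0^{\pi/6}\sin^2\varphi\,d\varphi=\frac16-\frac{\sqrt3}{4\pi}=0.0288\ldots>\frac1{35}.
\]

(b) As quaternions, $ha=u_1+w_1i+u_2\qj-w_2\qk$ and $ha'=u_1'+w_1'i+u_2'\qj-w_2'\qk$. So the $\qj$-coordinate of
\[
(ha')\,\overline{(ha)}=h\,(a'\bar a)\,h^{-1}
\]
is $u_1u_2'-u_2u_1'+w_1w_2'-w_2w_1'=E$. The unit quaternion $a'\bar a$ has the same real part as $\bar aa'$, namely
$\re H_0$. Hence its component in $\R^3$ has length $r$. Conjugation by $h$ applies a uniformly random rotation to this
component. By Archimedes' theorem, a coordinate of a uniformly random point of a sphere in $\R^3$ is uniformly
distributed. Thus $E$ is uniformly distributed on $[-r,r]$.

By \eqref{eq:Dt} we have $\re D=\gamma E+\gamma'$, where $\gamma'$ does not depend on $h$ and
\[
\gamma=\frac{1-t^2}2\cos\sigma\ge\frac{15}{32}\cdot\frac78>\frac25.
\]
So \eqref{eq:bad} confines $E$ to a fixed interval of length $\frac{2\tau r}{\gamma\kappa}$. Its probability is at most
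$\frac{\tau}{\gamma\kappa}\le\frac{5\tau}{2\kappa}$.
\end{proof}

\section{The transfer theorem}\label{sec:transfer}

\begin{theorem}\label{thm:transfer}
Let $A$ be a symplectically $\delta$-separated set and let $0<\tau\le\delta/4$. Assume that
\begin{align}\label{eq:hyp}
\tau\left(\frac{\En(A)}{|A|}+2\,|A|\log\frac\delta\tau\right)\le\frac1{100}.
\end{align}
Then there are at least $\dfrac{\delta\,|A|}{500\,\tau}$ tangent lines with pairwise distances at least $\tau$.
\end{theorem}

\begin{proof}
Form the bands of Definition~\ref{def:bands} with a uniformly random $h$. Let $V$ be the number of active labels, and
let $W$ be the number of unordered bad pairs of labels. Lemma~\ref{lem:prob}(a) gives $\mathbb E\,V\ge\frac1{35}J|A|$.

For every $m$ we have
\[
\sum_{m'\ne m}\frac1{|m-m'|}\le2\sum_{j=1}^{J-1}\frac1j\le2\log\frac1t.
\]
This is clear for $J=1$. For $J\ge2$ it follows from $J-1\le\frac1{8t}$ and $\log8>1$. Hence the sum of $1/\kappa$ over
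all ordered pairs of labels with $a\ne a'$ is at most $J\,\En(A)+2J|A|^2\log\frac1t$. By Lemma~\ref{lem:prob}(b) and
\eqref{eq:hyp},
\[
\mathbb E\,W\le\frac12\cdot\frac{5\tau}2\cdot J|A|\left(\frac{\En(A)}{|A|}+2\,|A|\log\frac1t\right)\le\frac{J|A|}{80}.
\]
Since $J>\frac1{8t}$, there is an $h$ with
\[
V-W\ge\Bigl(\frac1{35}-\frac1{80}\Bigr)J|A|>\frac{9\,|A|}{4480\,t}>\frac{\delta\,|A|}{500\,\tau}.
\]
Keep the active labels, and then delete one label from each bad pair. At least $V-W$ labels remain. By
Lemmas~\ref{lem:parallel} and~\ref{lem:good}, their lines have pairwise distances at least $\tau$.
\end{proof}

\section{Insertion and expansion: proofs of Theorems~\ref{thm:A}--\ref{thm:C}}\label{sec:proofs}

\begin{proof}[Proof of Theorem~\ref{thm:C}]
We apply Theorem~\ref{thm:transfer} to the set $A_k$ of Corollary~\ref{cor:Ak}, with
\[
\delta=4^{-k-1}\quad\text{and}\quad\tau=\frac1{4000\,k\cdot8^k}.
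\]
Then $\delta/\tau=1000k\cdot2^k\ge4$ and $\log(\delta/\tau)\le7+(k-1)+k\le8k$. The left-hand side of \eqref{eq:hyp} is
at most $\tau\,(24k+16k)\,8^k=\frac1{100}$. So there are at least
\[
\frac{1000k\cdot2^k\cdot8^k}{500}=2k\cdot16^k
\]
tangent lines with pairwise distances at least $\tau$. Now use Lemma~\ref{lem:axes} with $\omega=\tau/2$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:A}]
For $3\le n<256000$ the claimed bound is less than $n$, so the ring suffices. Let $n\ge256000$. Then
$\omega_n\le\frac\pi{n-\pi}\le\frac4n$. Let $k\ge1$ be the largest integer with $32000\,k\cdot8^k\le n$. Then
$k\le\log n$ and $\omega_n\le(8000\,k\cdot8^k)^{-1}$. Theorem~\ref{thm:C} gives $\Ncyl(\omega_n)\ge2k\cdot16^k$.

By the maximality of $k$,
\[
n<32000\,(k+1)\,8^{k+1}\le80^3\,k\cdot8^k.
\]
Hence $16^k>80^{-4}(n/k)^{4/3}$, and
\[
\Ncyl(\omega_n)>\frac2{80^4}\cdot\frac{n^{4/3}}{k^{1/3}}>10^{-8}\,\frac{n^{4/3}}{(\log n)^{1/3}}.\qedhere
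\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:B}]
Let $k\ge1$ be the smallest integer with $2k\cdot16^k\ge n$. Theorem~\ref{thm:C} gives $R_n\ge(8000\,k\cdot8^k)^{-1}$.
It remains to show that $k\cdot8^k\le8\,n^{3/4}(\log n)^{1/4}$. This is clear for $k=1$. For $k\ge2$ we have
\[
n>2(k-1)\,16^{k-1}\ge k\cdot16^{k-1}\ge4^k.
\]
Hence $k\le\log n$ and $8^k<8\,(n/k)^{3/4}$. So $k\cdot8^k<8\,n^{3/4}k^{1/4}\le8\,n^{3/4}(\log n)^{1/4}$.
\end{proof}

\section{Open problems}\label{sec:open}

Theorem~\ref{thm:C} and the area bound give
\[
\frac43\le\liminf_{\omega\to0}\frac{\log\Ncyl(\omega)}{\log(1/\omega)}
\le\limsup_{\omega\to0}\frac{\log\Ncyl(\omega)}{\log(1/\omega)}\le\frac32.
\]
We could neither reach the exponent $\frac32$ nor rule it out.

\begin{problem}
Find the growth exponent of $\Ncyl(\omega)$ as $\omega\to0$. In particular, is $R_n=n^{-2/3+o(1)}$?
\end{problem}

Theorem~\ref{thm:transfer} gives a sufficient condition. Let $\beta>1$. Suppose that for all small $\delta$ there is a
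symplectically $\delta$-separated set $A$ with $|A|=\delta^{-\beta+o(1)}$ and $\En(A)=|A|^{2+o(1)}$. Then \eqref{eq:hyp}
holds for some $\tau=\delta^{\beta+o(1)}$. So we get $\tau^{-(2-1/\beta)+o(1)}$ tangent lines with pairwise distances at
least $\tau$. Corollary~\ref{cor:Ak} is the case $\beta=\frac32$. The value $\beta=2$ would match the area bound.

\begin{problem}\label{prob:symplectic}
Do such sets exist for some $\beta>\frac32$?
\end{problem}

\begin{remark}
A better choice of digits cannot answer Problem~\ref{prob:symplectic}, because $X_k$ already has the largest possible
size. Let $X\subseteq G_k$ be a set in which all brackets of distinct elements are non-zero. For two of its elements with
$v_2=v_2'=\theta$ we have
\[
[P,P']=(y'-\theta v_1')-(y-\theta v_1).
\]
So the residues $y-\theta v_1$ of these elements are distinct modulo $4^k$. There are $2^k$ values of $\theta$, and hence
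$|X|\le8^k$.
\end{remark}

Our method says nothing about the finite questions left in \cite{MRS}. These are the insertion problem for $n=8$ and the
values of $R_n$ for $n\ge5$.

\end{document}
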